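\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\qq}{\bar q}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\av}[1]{\langle #1\rangle}

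\title{The Value of Feedback in Fair Incentives for Repeated Engagement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the retention model of Freund and Hssaine, in which a decision-maker pays random rewards to heterogeneous agents and must treat all types alike, both within periods and on average over time. They proved that in a market of size $\theta$ a static policy is within $O(1/\sqrt\theta)$ of optimal, and within $O(1/\theta)$ if revenue is smooth. We determine how much an optimal fair policy gains over a static one. On every instance, it earns no more per unit of market size than a static policy would in a market $O(1/\lmin)$ times larger, where $\lmin$ is the smallest departure probability. This factor has the best possible order. On almost every instance, we give an exactly fair policy whose optimality gap is $O(1/\theta)$ \emph{with no smoothness assumption}, whereas the best static policy can have a gap of order $1/\sqrt\theta$. When revenue is smooth and strictly curved, we identify the optimal value up to $o(1/\theta)$. Finally, we disprove the conjecture that static policies remain optimal when agents remember several past rewards.
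\end{abstract}

\section{Introduction}

An organization that pays its customers or volunteers to stay can see how many of them it has. It is natural for it to become more generous after a wave of departures, and less so when it has more members than it needs. \citet{FH} showed that varying rewards over time can discriminate, even if everyone present plays the same lottery. Groups respond differently to past rewards, so some are overrepresented in the generous periods.

Their main result is that a decision-maker who must avoid such outcomes loses little by never changing the lottery. Among fair policies, a static one is optimal in the deterministic relaxation (their Theorem 3.2). In a stochastic market of size $\theta$, it falls short of the relaxation by $O(1/\sqrt\theta)$, and by $O(1/\theta)$ under a smoothness condition (their Theorem 4.4). Smoothness fails for their leading example, the newsvendor revenue function.

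These bounds do not say how much of the shortfall is unavoidable and how much is due to the static policy. Their numerical study suggests that there may be room for improvement, but any improvement must come from feedback, which threatens fairness. This paper quantifies what fair feedback can achieve.

\subsection{Summary of contributions}

Our first result holds for every instance and is not asymptotic. As long as at least one agent arrives per period on average, no fair policy beats the best static policy run in a market $O(1/\lmin)$ times larger (Theorem~\ref{thm:aug}). This replaces the fluid upper bound by a sharper one, and shows that no fair policy approaches the fluid value at a better polynomial rate than static policies do.

The remaining results concern the \emph{optimality gap}, that is, the distance to the best fair policy in the stochastic system. They assume that the fluid optimum is nondegenerate, which is true for almost all parameters, whatever the revenue function (Proposition~\ref{prop:generic}). Our main result (Theorem~\ref{thm:main}) gives the optimal value up to $O(1/\theta)$ by a one-dimensional Gaussian formula, for any concave revenue function, together with an exactly fair policy that attains it. Theorems~\ref{thm:smooth} and~\ref{thm:pure} go below order $1/\theta$. Table~\ref{tab} compares the guarantees.

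\begin{table}[h]
\centering\small
\begin{tabular}{lllll}
\toprule
Fluid optimum & Revenue near it & Known bound & Best static policy & This paper\\
\midrule
two rewards & any concave & $O(\theta^{-1/2})$ & $\Theta(\theta^{-1/2})$ at a kink & $O(\theta^{-1})$\\
two rewards & $C^2$, $R''<0$ & $O(\theta^{-1})$ & $\Theta(\theta^{-1})$ & $o(\theta^{-1})$\\
one reward & differentiable & $O(\theta^{-1/2})$; $O(\theta^{-1})$ if smooth & $e^{-\Omega(\theta)}$ & $e^{-\Omega(\theta)}$\\
\bottomrule
\end{tabular}
\caption{Optimality gaps under Assumption~\ref{asp}. The known bounds are those of \citet{FH}. The fourth column is also established here.}\label{tab}
\end{table}

Thus, when the fluid optimum is a lottery, dynamic policies have a value that does not come from discrimination. On one of the test instances of \citet{FH}, they remove $40\%$ of the asymptotic shortfall.

Finally, \citet{FH} conjecture that static policies remain optimal in the deterministic system when agents remember their last $m$ rewards. We give a counterexample for every $m\ge2$ (Proposition~\ref{prop:memory}).

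\paragraph{Structure of the paper.} Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:aug} gives the bound for all instances, and Section~\ref{sec:track} the main result. Section~\ref{sec:special} treats smooth revenue, deterministic rewards and memory. The proofs are in the appendices.

\subsection{Related work}

\paragraph{Fair retention.} The model, the fairness criteria and the two-reward structure of the fluid optimum are due to \citet{FH}. Our Lemma~\ref{lem:balance} adapts their averaging argument to adaptive policies. We cite their results by the numbering of the arXiv version. \citet{HHP} study the cost of not personalizing points-based programs, and \citet{BMM} study cyclic promotions for customers who remember past offers.

\paragraph{Static versus dynamic control.} \citet{KR} and \citet{BMZ} show that state-dependent prices improve on static ones in large queueing and loss systems. In those models feedback changes the order of the loss relative to the fluid bound. Theorem~\ref{thm:aug} shows that here it cannot change the polynomial order. The form of that theorem follows \citet{BK}.

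\paragraph{Refinements of fluid policies.} Under nondegeneracy and stability conditions, gaps that are exponentially small in the number $N$ of arms are known for restless bandits \citep{GGY}, and $O(1/N)$ gaps for average-reward weakly coupled MDPs \citep{HZXCW}. These are measured against the fluid bound, which in our setting can be $\Theta(\theta^{-1/2})$ above the optimum. Closest in spirit is \citet{YWY}, who use a Gaussian correction to obtain a gap $\widetilde O(1/N)$ for finite-horizon bandits whose fluid bound is loose. We have an infinite horizon, hidden types and an exact fairness constraint. Our tracking rule is a form of minimum-variance control \citep{Astrom}, and our use of a running deficit to enforce a long-run constraint is in the spirit of \citet{Blackwell}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Technical notation.} We write $|\cdot|$ for the $\ell_1$ norm and $\be_r$ for a unit vector. $Z$ is a standard normal variable, with density $\phi$ and distribution function $\Phi$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on the instance, and may change from line to line.

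\subsection{Basic setup}

\paragraph{Agents.} There are $K$ types and a finite set of rewards $\Xi\subset[0,\infty)$. A \emph{lottery} is a probability vector on $\Xi$. Type $i$ has an arrival rate $\lambda_i>0$ and a non-increasing departure function $\ell_i:\Xi\to(0,1]$. We set
\[
\lambda=\sum_i\lambda_i,\qquad \ell_i(\bx)=\sum_r\ell_i(r)x_r,\qquad q_i(\bx)=1-\ell_i(\bx),\qquad \lmin=\min_{i,r}\ell_i(r),\qquad \qq=1-\lmin,
\]
and exclude the trivial case $\lmin=1$.

\paragraph{Periods.} The system starts empty. In a market of size $\theta$, each period $t$ begins with independent $\Pois(\theta\lambda_i)$ arrivals of each type. The decision-maker then picks a lottery $\bx(t)$, from which every agent present independently draws a reward. A type $i$ agent who draws $r$ leaves for good with probability $\ell_i(r)$. A \emph{policy} may base $\bx(t)$ on all arrivals, rewards and departures seen so far, and on its own randomness. We denote this information by $\cF_t$. Types are not observed.

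\paragraph{Objective.} Let $N_i(t)$ be the number of type $i$ agents in period $t$, and let $n(t)=\sum_iN_i(t)/\theta$ be the \emph{headcount}. The revenue function $R$ is concave, non-decreasing and $L$-Lipschitz on $[0,\infty)$. It need not be differentiable. We extend it by $R(z)=R(0)+Lz$ for $z<0$. The value of a policy $\varphi$ is
\[
v_\theta(\varphi)=\liminf_{T\to\infty}\frac1T\sum_{t=1}^T\E\Big[R(n(t))-n(t)\sum_r rx_r(t)\Big].
\]
Our upper bounds hold for the upper limit as well. Fairness within periods is built into the model. Fairness across periods is the following.

\begin{definition}[Fair policy]\label{def:fair}
A policy is \emph{fair} if, for all types $i,j$, as $\tau\to\infty$,
\[
\sup_{t'\ge1}\left|\frac{\sum_{t=t'}^{t'+\tau}\E[N_i(t)\bx(t)]}{\sum_{t=t'}^{t'+\tau}\E N_i(t)}-\frac{\sum_{t=t'}^{t'+\tau}\E[N_j(t)\bx(t)]}{\sum_{t=t'}^{t'+\tau}\E N_j(t)}\right|\longrightarrow0.
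\]
\end{definition}

For a deterministic sequence of lotteries this is Definition 3.1 of \citet{FH}. We write $v^\star_\theta$ for the supremum of $v_\theta$ over fair policies.

\subsection{Large-market regime}

For a lottery $\bx$, define the fluid headcounts, payout and profit by
\[
\tN_i(\bx)=\frac{\lambda_i}{\ell_i(\bx)},\qquad \tN(\bx)=\sum_i\tN_i(\bx),\qquad P(\bx)=\tN(\bx)\sum_r rx_r,\qquad \tPi(\bx)=R(\tN(\bx))-P(\bx).
\]
Let $\bx^\star$ maximize $\tPi$. Put $\tPi^\star=\tPi(\bx^\star)$, $N_i^\star=\tN_i(\bx^\star)$ and $N^\star=\tN(\bx^\star)$. The \emph{static} policy that always uses $\bx$ is fair, and by Poisson thinning its value is
\begin{equation}\label{eq:static}
v_\theta(\bx)=\E R\big(\Pois(\theta\tN(\bx))/\theta\big)-P(\bx)\ \in\ \big[\tPi(\bx)-C\theta^{-1/2},\ \tPi(\bx)\big].
\end{equation}
We write $v^s_\theta=\max_{\bx}v_\theta(\bx)$.

\subsection{Discussion of the nondegeneracy assumption}

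Except in Section~\ref{sec:aug} and Section~\ref{sec:memory}, we assume the following.

\begin{assumption}\label{asp}
The maximizer $\bx^\star$ is unique, and one of two cases holds.
\begin{itemize}
\item \emph{Pure case:} $\bx^\star=\be_a$, and $R$ is differentiable at $N^\star$. We set $\alpha=R'(N^\star)$.
\item \emph{Mixed case:} $\bx^\star$ has support $\{a,b\}$ with $a<b$, the numbers $\beta_i=\ell_i(a)-\ell_i(b)$ are positive, and the pairs $(\ell_i(a),\ell_i(b))$ are distinct. We set $\bff=\be_b-\be_a$ and $\alpha=(\nabla P(\bx^\star)\cdot\bff)/(\nabla\tN(\bx^\star)\cdot\bff)$.
\end{itemize}
Moreover, the reduced cost $s_r=\nabla(P-\alpha\tN)(\bx^\star)\cdot(\be_r-\be_a)$ is positive for each $r$ outside the support of $\bx^\star$.
\end{assumption}

Here $\alpha$ is the marginal value of an agent, and $\bs=(s_r)$ vanishes on the support. The assumption is a strict complementarity condition: no unused reward is tied with those in use. In the mixed case it places no condition on the smoothness of $R$.

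\begin{proposition}\label{prop:generic}
Fix $R$, $K$ and $|\Xi|$. Assumption~\ref{asp} holds for Lebesgue-almost every choice of arrival rates, rewards and non-increasing departure probabilities.
\end{proposition}

\section{Optimality of static policies via market augmentation}\label{sec:aug}

We first bound the value of adaptivity on an arbitrary instance.

\begin{theorem}\label{thm:aug}
There is an absolute constant $C_0$ such that, on every instance, if $\theta\lambda\ge1$ and $\kappa\ge C_0/\lmin$, then
\[
v^s_\theta\ \le\ v^\star_\theta\ \le\ v^s_{\kappa\theta}\ \le\ \tPi^\star.
\]
Given $\lmin$, no factor $\kappa<1/(\lmin(2-\lmin))$ has this property on all instances.
\end{theorem}

Fairness ties the average payout to the average headcount, so feedback can help only by reducing fluctuations. It cannot remove the noise of the latest arrivals and departures. We show that this noise already makes the headcount more dispersed, in the convex order, than under a static policy in the larger market.

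\section{Structure and analysis of the tracking policy}\label{sec:track}

Throughout this section we are in the mixed case. Let $\mathcal E$ be the \emph{edge} of lotteries supported on $\{a,b\}$.

\subsection{The unavoidable variance}

Given $\cF_t$, the types of the agents present are independent. An agent with reward history $H=(r_1,\dots,r_k)$, $k\ge0$, has type $i$ with probability $\pi_i(H)$ proportional to $\lambda_i\prod_{l}(1-\ell_i(r_l))$. Let $n_i(t)=\E[N_i(t)\mid\cF_t]/\theta$. These quantities are observable, sum to $n(t)$, and satisfy
\begin{equation}\label{eq:dyn}
n_i(t+1)=q_i(\bx(t))\,n_i(t)+\lambda_i+\xi_i(t+1),\qquad \E[\xi(t+1)\mid\cF_t]=0.
\end{equation}
Under a static policy $\by$, the steady-state mass of agents with history $H$, and the probability that such an agent stays, are
\[
\nu_{\by}(H)=\sum_i\lambda_i\prod_{l}y_{r_l}(1-\ell_i(r_l)),\qquad p_{\by}(H)=\sum_i\pi_i(H)q_i(\by).
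\]
Let $\Sigma_{\by}$ be the steady-state covariance matrix of $\sqrt\theta\,\xi$ under $\by$. It does not depend on $\theta$ (see \eqref{eq:Sigma}), and its entries sum to
\[
\sigma^2(\by)=\lambda+\sum_H\nu_{\by}(H)\,p_{\by}(H)\,(1-p_{\by}(H)).
\]
This is the scaled variance of the part of the headcount that cannot be predicted one period ahead. The full scaled variance under $\by$ is $\tN(\by)=\lambda+\sum_H\nu_{\by}(H)p_{\by}(H)$, so $\sigma^2(\bx^\star)<N^\star$. When $K=1$ we have $\sigma^2(\by)=\lambda(2-\ell_1(\by))$.

\subsection{An $O(1/\theta)$ optimality gap without smoothness}

Consider the one-dimensional problem
\begin{equation}\label{eq:gauss}
\widehat\Pi_\theta=\max_{\by\in\mathcal E}\Big\{\E R\Big(\tN(\by)+\frac{\sigma(\by)}{\sqrt\theta}Z\Big)-P(\by)\Big\},
\end{equation}
and let $\by_\theta$ be a maximizer. The \emph{tracking rule} picks, in each period, the lottery $\bx\in\mathcal E$ for which the forecast $\lambda+\sum_iq_i(\bx)n_i(t)$ is closest to $\tN(\by_\theta)$.

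The rule need not be fair, since it correlates rewards with the composition of the system. The disparity is only $O(1/\theta)$, however, and the next lemma removes it at a proportional cost.

\begin{lemma}[Repair]\label{lem:repair}
There are $c,C>0$ such that the following holds for all $\theta\ge1$. Let $\by$ be a lottery with $|\by-\bx^\star|\le c$, let $B$ be a positive integer, and let $1/B\le\rho\le c$. Suppose that a rule for $B$ periods, started at any fixed time after any past play, earns at least $Bv$ in expectation and satisfies
\[
\sum_i\Big|\sum_t\E[n_i(t)(\bx(t)-\by)]\Big|\le\rho B.
\]
Then some fair policy has value at least $v-C\rho$. It alternates between the rule and at most $C\rho B$ periods of predetermined lotteries.
\end{lemma}

The \emph{tracking policy} $\varphi_\theta$ applies Lemma~\ref{lem:repair} to $\lceil\theta\rceil$ periods of the tracking rule, with $\rho=O(1/\theta)$. Each repair lasts $O(1)$ periods, and is chosen from the expected disparity accumulated so far.

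\begin{theorem}\label{thm:main}
In the mixed case of Assumption~\ref{asp}, for all large $\theta$, the policy $\varphi_\theta$ is fair and
\[
\widehat\Pi_\theta-\frac C\theta\ \le\ v_\theta(\varphi_\theta)\ \le\ v^\star_\theta\ \le\ \widehat\Pi_\theta+\frac C\theta.
\]
\end{theorem}

The difficulty in the upper bound is that a policy can alter the variance of its own noise. We show that it cannot do so without using costly rewards or moving the forecast of the headcount, and that either loses more than it gains. The key is a monotonicity property: moving along $\mathcal E$ pushes all types in the same direction, so controlling the total controls every type. The same property makes the tracking rule globally stable.

Static policies cannot match Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:kink}
Suppose in addition that the left and right derivatives of $R$ at $N^\star$ satisfy $\alpha_->\alpha>\alpha_+$. Let $A=(\alpha_--\alpha_+)\,\phi\big(\Phi^{-1}\big(\frac{\alpha-\alpha_+}{\alpha_--\alpha_+}\big)\big)$. Then
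\[
\sqrt\theta\,(\tPi^\star-v^\star_\theta)\to A\,\sigma(\bx^\star),\qquad \sqrt\theta\,(\tPi^\star-v^s_\theta)\to A\sqrt{N^\star}.
\]
In particular, $v^\star_\theta-v^s_\theta=\Theta(\theta^{-1/2})$.
\end{corollary}

For example, Appendix E.3 of \citet{FH} takes $K=\lambda=1$, $\Xi=\{15,40,60\}$, departure probabilities $0.8,0.5,0.1$ and $R(N)=100\min\{N,5\}$. The fluid optimum mixes $15$ and $60$, with $N^\star=5$ and $\sigma^2(\bx^\star)=1.8$. The shortfall of the best fair policy is therefore asymptotically $\sqrt{1.8/5}=0.6$ times that of the best static one.

\section{Special cases}\label{sec:special}

\subsection{Smooth revenue}

Suppose that we are in the mixed case, that $R$ is $C^2$ near $N^\star$, and that $\gamma=-R''(N^\star)>0$. Let $D(z)=R(N^\star)+\alpha z-R(N^\star+z)$. The gain from feedback is now of the same order as the cost of repair, so the two must be optimized together. There are three instruments.

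\emph{Linear feedback.} A \emph{filter} $h$ is a finite sequence $h_0,h_1,\ldots\in\mathbb R^K$. For white noise $\zeta$ with covariance $\Sigma_{\bx^\star}$, take the stationary solution of
\begin{equation}\label{eq:lin}
u^h(t)=\sum_kh_k\cdot\zeta(t-k),\qquad \hat z_i(t+1)=q_i(\bx^\star)\hat z_i(t)+\beta_iN_i^\star u^h(t)+\zeta_i(t+1).
\end{equation}
With $\hat z=\sum_i\hat z_i$, its variance is $V(h)=\E\hat z^2$, and its disparity is $g(h)=(\E[\hat z_iu^h]\,\bff)_i$.

\emph{Rare predetermined schedules.} For a periodic sequence $\psi=(\bx(t))$ of lotteries, let $\tilde n_i(t)$ be the periodic solution of \eqref{eq:dyn} with $\xi=0$. Let $\cD(\psi)$ and $g_i(\psi)$ be the time averages of $D(\sum_i\tilde n_i-N^\star)$ and of $\tilde n_i(\bx-\bx^\star)$. Let $\cK$ be the convex cone generated by the pairs $(\cD(\psi),g(\psi))$.

\emph{A shift of the common lottery.} Let $\mathcal T$ be the cone of feasible directions at $\bx^\star$, that is, of vectors $\bd$ with $\sum_rd_r=0$ and $d_r\ge0$ for $r\ne a,b$. Write $N^\star\otimes\bd=(N_i^\star\bd)_i$.

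The disparities must add up to a common shift. This leads to the constant
\[
c^\star=\lim_{\varepsilon\downarrow0}\ \inf\Big\{\frac\gamma2V(h)+\cD+\bs\cdot\bd\ :\ h\text{ a filter},\ (\cD,g)\in\cK,\ \bd\in\mathcal T,\ |g(h)+g-N^\star\otimes\bd|\le\varepsilon\Big\}.
\]

\begin{theorem}\label{thm:smooth}
Under these hypotheses,
\[
\theta(\tPi^\star-v^\star_\theta)\to c^\star,\qquad \theta(\tPi^\star-v^s_\theta)\to\frac\gamma2N^\star,\qquad\text{and}\qquad \frac\gamma2\sigma^2(\bx^\star)\le c^\star<\frac\gamma2N^\star.
\]
If $K=1$, then $c^\star=\gamma\sigma^2(\bx^\star)/2$. Fair policies built from the three instruments and Lemma~\ref{lem:repair} have optimality gap $o(1/\theta)$.
\end{theorem}

The strict inequality holds for any number of types. The reason is that weak feedback on the total headcount is fair to first order: under a static policy, the covariance of each type with the total is proportional to the size of that type.

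\subsection{Deterministic rewards}

When the fluid optimum is not a lottery, every adjustment has a first-order cost, and feedback is almost worthless.

\begin{theorem}\label{thm:pure}
In the pure case of Assumption~\ref{asp}, $v^\star_\theta-v_\theta(\bx^\star)\le Ce^{-c\theta}$ for all large $\theta$.
\end{theorem}

\subsection{Agents with memory}\label{sec:memory}

Appendix G of \citet{FH} lets departures depend on the last $m$ rewards, with agents staying until they have received $m$ of them. With one type, the deterministic system is
\begin{equation}\label{eq:mem}
\tN(t+1)=\tN(t)+\lambda-\big(\tN(t)-(m-1)\lambda\big)\,\E\,\ell\big(r(t),\dots,r(t-m+1)\big),
\end{equation}
where $r(t)$ is the random reward in period $t$. The profit is $R(\tN(t))-\tN(t)\E r(t)$, and a policy is static if the law of $r(t)$ does not depend on $t$. They write down the case $m=2$, state that a static policy is optimal there (Theorem G.2), and conjecture the same for all $m$.

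\begin{proposition}\label{prop:memory}
For every $m\ge2$, there is an instance of \eqref{eq:mem} with differentiable $R$ on which a cyclic policy earns strictly more than every static policy.
\end{proposition}

With a single type every policy is fair, so both the conjecture and the case $m=2$ are false. (A factor $T$ is lost in the proof of their Lemma G.4.) Their memoryless results are unaffected. The cyclic policy exploits the delay between paying agents and retaining them, and pays while the system is small.

\section{Conclusion}

Static policies approach the fluid bound at the best polynomial rate on every instance. When the fluid optimum is a nondegenerate lottery and revenue is kinked or strictly curved there, they miss the optimal constant, and exactly fair feedback attains it. Two questions remain. On the null set of instances that violate Assumption~\ref{asp}, such as those where a kink of $R$ falls exactly at the headcount of a single reward, we prove only Theorem~\ref{thm:aug}. For $K\ge2$, our description of $c^\star$ is variational, and we do not have a closed form.

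\begin{thebibliography}{99}\small
\bibitem[{\AA}str{\"o}m(1970)]{Astrom} {\AA}str{\"o}m, K.~J. (1970). \emph{Introduction to Stochastic Control Theory}. Academic Press.
\bibitem[Baek et~al.(2025)]{BMM} Baek, J., Ma, W., and Mitrofanov, D. (2025). Personalized promotions in practice: Dynamic allocation and reference effects. arXiv:2512.23781.
\bibitem[Balseiro et~al.(2023)]{BMZ} Balseiro, S.~R., Ma, W., and Zhang, W. (2023). Dynamic pricing for reusable resources: The power of two prices. arXiv:2308.13822.
\bibitem[Blackwell(1956)]{Blackwell} Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics}, 6:1--8.
\bibitem[Bulow and Klemperer(1996)]{BK} Bulow, J. and Klemperer, P. (1996). Auctions versus negotiations. \emph{American Economic Review}, 86:180--194.
\bibitem[Freund and Hssaine(2025)]{FH} Freund, D. and Hssaine, C. (2025). Fair incentives for repeated engagement. \emph{Production and Operations Management}, 34:16--29. arXiv:2111.00002.
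\bibitem[Gast et~al.(2023)]{GGY} Gast, N., Gaujal, B., and Yan, C. (2023). Exponential asymptotic optimality of Whittle index policy. \emph{Queueing Systems}, 104:107--150.
\bibitem[Goldstein(2010)]{Goldstein} Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. \emph{Annals of Probability}, 38:1672--1689.
\bibitem[Hong et~al.(2026)]{HZXCW} Hong, Y., Zhang, X., Xie, Q., Chen, Y., and Wang, W. (2026). Achieving an $O(1/N)$ optimality gap in average-reward weakly-coupled MDPs. arXiv:2609.38132.
\bibitem[Hssaine et~al.(2025)]{HHP} Hssaine, C., Hu, Y., and Pike-Burke, C. (2025). On the limited cost of consistency in points-based rewards programs. arXiv:2506.03911.
\bibitem[Kim and Randhawa(2018)]{KR} Kim, J. and Randhawa, R.~S. (2018). The value of dynamic pricing in large queueing systems. \emph{Operations Research}, 66:409--425.
\bibitem[Yan et~al.(2024)]{YWY} Yan, C., Wang, W., and Ying, L. (2024). Achieving $\widetilde O(1/N)$ optimality gap in restless bandits through Gaussian approximation. arXiv:2410.15003.
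\end{thebibliography}

\appendix

\section{Connection between the stochastic and fluid systems}\label{app:basic}

\subsection{Moments and averages}

Under any policy, $\theta n(t)$ is stochastically at most $\Pois(\theta\lambda/\lmin)$. Hence, for $\theta\ge1$, all moments of $n(t)$ are bounded, and $\PP(n(t)>2\lambda/\lmin)\le e^{-c\theta}$. Given $\cF_t$, the vector $\theta\xi(t+1)$ is a centered sum of $\theta n(t)$ independent bounded terms and a Poisson term. Rosenthal's inequality thus gives $\E|\xi(t)|^k\le C_k\theta^{-k/2}$ for every $k$.

For a lottery $\by$ and a block of $B$ consecutive periods, let $G_i=\sum_t\E[n_i(t)(\bx(t)-\by)]$. Summing \eqref{eq:dyn} over the block gives
\begin{equation}\label{eq:block}
\sum_t\E n_i(t)=B\tN_i(\by)-\frac{\ell_i(G_i)}{\ell_i(\by)}+O(1).
\end{equation}

Given a policy $\varphi$, fix a free ultrafilter on the integers along which its average profit tends to $v_\theta(\varphi)$. For a process $Y$ with $\sup_t\E|Y(t)|<\infty$, let $\av Y$ be the limit of $\frac1T\sum_{t\le T}\E Y(t)$ along this ultrafilter, and let $\|Y\|_p=\av{|Y|^p}^{1/p}$. The functional $\av\cdot$ is linear, positive and shift-invariant, so the inequalities of Jensen, H\"older and Minkowski apply to it.

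\begin{lemma}\label{lem:balance}
Every fair policy has a \emph{common lottery} $\by$ such that $\av{n_i}=\tN_i(\by)$ and $\av{n_i\bx}=\tN_i(\by)\by$ for all $i$. Its value is $\av{R(n)}-P(\by)\le\tPi(\by)$.
\end{lemma}

\begin{proof}
By fairness, $\by=\av{n_i\bx}/\av{n_i}$ does not depend on $i$. Averaging \eqref{eq:dyn} gives $\av{n_i}\ell_i(\by)=\lambda_i$. The average payout is therefore $P(\by)$, and the inequality is Jensen's.
\end{proof}

To bound $v^\star_\theta$ from above, it suffices to consider \emph{good} policies, meaning fair ones with value at least $v_\theta(\bx^\star)$. If $\bx^\star$ is unique, then by \eqref{eq:static} their common lotteries tend to $\bx^\star$ uniformly as $\theta\to\infty$.

\subsection{The one-step noise}

\citet{Goldstein} proved that, for independent centered variables $X_j$, the Wasserstein distance between $\sum_jX_j$ and the centered normal law of equal variance is at most $\sum_j\E|X_j|^3/\sum_j\E X_j^2$. For centered Bernoulli variables this ratio is at most one, and a Poisson variable is a limit of binomial ones. So if $S$ is a sum of independent Bernoulli and Poisson variables, and $f$ is $L$-Lipschitz, then
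\begin{equation}\label{eq:clt}
\Big|\E f(S/\theta)-\E f\big((\E S+\sqrt{\operatorname{Var}S}\,Z)/\theta\big)\Big|\le L/\theta.
\end{equation}
This applies to $S=\theta n(t+1)$ given $\cF_t$.

Consider an agent with history $H$ who faces the lottery $\bx$. Let $\Gamma(H,\bx)$ be the covariance matrix of the vector that equals her updated posterior if she stays, and $0$ if she leaves. It is bounded and Lipschitz in $\bx$, uniformly in $H$. Summing over the agents $w$ present, we have
\begin{equation}\label{eq:Sigma}
\begin{aligned}
\Sigma(t):=\theta\operatorname{Cov}(\xi(t+1)\mid\cF_t)&=\Big(\frac{\lambda_i\lambda_j}\lambda\Big)_{ij}+\frac1\theta\sum_w\Gamma(H_w,\bx(t)),\\
\Sigma_{\by}&=\Big(\frac{\lambda_i\lambda_j}\lambda\Big)_{ij}+\sum_H\nu_{\by}(H)\Gamma(H,\by).
\end{aligned}
\end{equation}
Histories of length $k$ have total mass at most $\lambda\qq^k$, so $\Sigma_{\by}$ is continuous in $\by$. Let $V(t)\ge\lambda$ be the sum of the entries of $\Sigma(t)$.

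\begin{lemma}\label{lem:couple}
Fix a policy and a lottery $\by$, and let $\delta(t)=\sum_{t'\le t}\qq^{\,t-t'}\E[n(t')|\bx(t')-\by|]$. The system can be coupled with the one run by the static policy $\by$, whose headcount is $n^{\by}$, so that
\[
\E|n(t)-n^{\by}(t)|\le C\delta(t),\qquad \E|\Sigma(t)-\Sigma_{\by}|\le C\big(\delta(t)+\qq^{\,t}+\theta^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Give each agent a twin in the static system, with the same type and arrival time. While both are present with equal histories, draw their rewards from a maximal coupling of $\bx(t)$ and $\by$, and give them the same departure decision if the rewards agree. Otherwise let them evolve independently. A matched pair separates with probability at most $|\bx(t)-\by|$, and each agent stays with probability at most $\qq$. The expected number of unmatched agents is therefore at most $C\theta\delta(t)$, which proves the first bound.

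It follows that replacing, in $\Sigma(t)$, the lottery $\bx(t)$ by $\by$ and the agents by the twins costs at most $C\delta(t)$ in expectation. The numbers of twins with each history $H$ of length less than $t$ are independent Poisson variables with means $\theta\nu_{\by}(H)$. The resulting matrix thus has entries of variance $O(1/\theta)$, and its mean is within $C\qq^{\,t}$ of $\Sigma_{\by}$.
\end{proof}

\subsection{Structure near the fluid optimum}

In this subsection we are in the mixed case. Let $\omega(\bx)=1-x_a-x_b$.

\begin{lemma}\label{lem:edge}
For each lottery $\by$ near $\bx^\star$ there is $\by'\in\mathcal E$ with $\tN(\by')=\tN(\by)$ and $|\by-\by'|\le C\omega(\by)$. As $\by\to\bx^\star$,
\[
P(\by)-P(\by')=\bs\cdot(\by-\by')+o(\omega(\by))\ge c\,\omega(\by).
\]
\end{lemma}

\begin{proof}
Move the mass $\omega(\by)$ to $a$, which changes $\tN$ by $O(\omega(\by))$. Then restore $\tN$ by moving along $\mathcal E$, which is possible because $\nabla\tN\cdot\bff>0$. Finally, expand the smooth function $P-\alpha\tN$, whose gradient at $\bx^\star$ acts as $\bs$ on differences of lotteries.
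\end{proof}

For $\by\in\mathcal E$ near $\bx^\star$, write $z_i=n_i-\tN_i(\by)$, $z=\sum_iz_i$ and $u=x_b-y_b$. Then \eqref{eq:dyn} reads
\begin{equation}\label{eq:dev}
z_i(t+1)=q_i(\by)z_i(t)+\beta_in_i(t)u(t)+\xi_i(t+1)+O\big(n(t)\omega(\bx(t))\big).
\end{equation}
Let $W^+=\sum_iz_i^+$, $W^-=\sum_iz_i^-$ and $W=\max\{W^+,W^-\}$.

\begin{lemma}\label{lem:mono}
Under any policy, for $p\in\{1,2\}$,
\[
\sum_i\|z_i\|_p+\big\|(1+n)|\bx-\by|\big\|_p\le C\big(\|z\|_p+\|n\omega(\bx)\|_p+\theta^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\eta(t)=|\xi(t+1)|+Cn(t)\omega(\bx(t))$. The terms $\beta_in_iu$ in \eqref{eq:dev} all have the sign of $u$. So $W^-(t+1)\le\qq W(t)+\eta(t)$ if $u(t)\ge0$, and $W^+(t+1)\le\qq W(t)+\eta(t)$ if $u(t)\le0$. Since $W^+-W^-=z$, in both cases
\[
W(t+1)\le\qq W(t)+\eta(t)+|z(t+1)|.
\]
Hence $\|W\|_p\le(\|\eta\|_p+\|z\|_p)/\lmin$, which bounds each $\|z_i\|_p$. Solving \eqref{eq:dev} for $n_iu$ then bounds $\|nu\|_p$. To conclude, use $|\bx-\by|\le2(|u|+\omega(\bx))$ and $\tN(\by)|\bx-\by|\le n|\bx-\by|+2|z|$.
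\end{proof}

\subsection{Proof of Proposition~\ref{prop:generic}}

Almost every table of departure probabilities is strictly decreasing in the reward and has distinct entries. Since $R$ has countably many kinks, for almost all arrival rates no $\tN(\be_r)$ is a kink. Fix such a choice, and let the vector of rewards vary.

The value $\tPi^\star$ is a maximum of affine functions of this vector, so it is convex and almost everywhere differentiable. Each maximizer $\bx$ gives the subgradient $-\tN(\bx)\bx$. The maximizer is therefore almost everywhere unique.

A unique maximizer uses at most two rewards; this is Theorem 4.2 of \citet{FH}, and we recall why. If it used three, we could perturb it in two opposite directions without changing the mean reward. As $\tN$ is convex, one of them does not decrease $\tN$. Moving that lottery towards the smallest reward until $\tN=N^\star$ gives a second maximizer.

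The reduced costs are nonnegative by first-order optimality, taken along the level set $\{\tN=N^\star\}$ in the mixed case. Fix a support $S$ and a reward $r\notin S$, and vary only $r$. At all values of $r$ for which the unique maximizer has support $S$, that maximizer and $\alpha$ are the same, and $s_r$ is affine in $r$ with slope $N^\star>0$. So $s_r$ vanishes for at most one such value, and Fubini's theorem completes the proof.\qed

\section{Market augmentation: Proof of Theorem~\ref{thm:aug}}

Write $\ell=\lmin$. We write $Y\preceq X$ if $\E f(Y)\le\E f(X)$ for all convex $f$. This order is preserved by sums of independent variables. We use the following lemma, proved below.

\begin{lemma}\label{lem:cx}
Let $X=\Pois(A)+S$, with independent summands and $A\in[1,2]$. Here $S$ is a sum of $k\le3/\ell$ independent Bernoulli variables with parameter $1-\ell$, except that one parameter may be smaller. If $\mu=\E X$ and $\kappa\ge C_0/\ell$, then $\Pois(\kappa\mu)/\kappa\preceq X$.
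\end{lemma}

Only the middle inequality of the theorem needs proof. Take a fair policy with common lottery $\by$. Given $\cF_t$, the agents stay independently, each with probability at most $\qq$. So the number who stay has the conditional law $\mathrm{Bin}(M(t),\qq)$ for some random integer $M(t)$. By Lemma~\ref{lem:balance} and $\tN(\by)\le\lambda/\ell$,
\[
\bar M:=\av M=\theta(\tN(\by)-\lambda)/\qq\le\theta\lambda/\ell.
\]
The sequence $f(j)=\E R((\mathrm{Bin}(j,\qq)+\Pois(\theta\lambda))/\theta)$ is concave, since its second differences are $\qq^2$ times averages of second differences of $R$. Interpolate it linearly. Jensen's inequality gives
\[
\av{R(n)}=\av{f(M)}\le f(\bar M)=\E R(X^\circ/\theta),
\]
where $X^\circ$ is the sum of a $\Pois(\theta\lambda)$ variable and $\lceil\bar M\rceil$ Bernoulli variables, all but one with parameter $\qq$ and the last with parameter at most $\qq$. Its mean is $\theta\tN(\by)$.

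Split $X^\circ$ evenly into $\lfloor\theta\lambda\rfloor$ independent pieces. Each has a Poisson part with mean in $[1,2]$, and at most $\lceil2/\ell\rceil\le3/\ell$ Bernoulli variables. Lemma~\ref{lem:cx} gives $\Pois(\kappa\theta\tN(\by))/\kappa\preceq X^\circ$. By \eqref{eq:static}, the value of the policy is at most $v_{\kappa\theta}(\by)$.

For the last claim, take $K=1$ and two rewards with departure probabilities $1$ and $\ell$. Let $R(N)=\alpha_-\min\{N,\lambda/p\}$, with $p\in(\ell,1)$ and $\alpha_-$ large. Then $N^\star=\lambda/p$ and $\sigma^2(\bx^\star)=N^\star p(2-p)$. By Corollary~\ref{cor:kink}, the inequality $v_\theta^\star\le v^s_{\kappa\theta}$ for large $\theta$ forces $\kappa\ge1/(p(2-p))$. Let $p\downarrow\ell$.\qed

\subsection{Auxiliary lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cx}]
Let $Y=\Pois(\kappa\mu)/\kappa$. If $k=0$, then $X$ is a thinning of $\kappa Y$ with $\E[X\mid Y]=Y$, and we are done. Let $k\ge1$. The variance $\varepsilon=\mu/\kappa$ of $Y$ satisfies $\varepsilon\le3k\ell/C_0\le9/C_0$.

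As the means agree, we must show $\E(Y-j)^+\le\E(X-j)^+$, or equivalently $\E(j-Y)^+\le\E(j-X)^+$, for all real $j$. The left side is convex in $j$ and the right side is linear between integers, so it suffices to treat integers $j\ge1$. Let $d=|j-\mu|$.

\emph{Case $j\ge\mu$.} Replacing $S$ by its mean gives
\[
\E(X-j)^+\ge\E(\Pois(A)-A-d)^+\ge e^{-2}/(\lceil d\rceil+3)!.
\]
For $\kappa\ge2$ and $\vartheta>0$, we have $\log\E e^{\vartheta(Y-\mu)}=\varepsilon\sum_{l\ge2}\vartheta^l\kappa^{2-l}/l!\le4\varepsilon e^{\vartheta/2}$. Taking $\vartheta=2\log(2+d)\ge1$ yields $\E(Y-j)^+\le(2+d)^{-2d}e^{4\varepsilon(2+d)}$. When $\varepsilon\le1$, this suffices for all $d$ above an absolute constant. For smaller $d$, use $\E(Y-j)^+\le\sqrt\varepsilon$ and take $C_0$ large.

\emph{Case $j<\mu$ and $d\le1/2$.} Replacing $S$ by its mean gives $\E(j-X)^+\ge e^{-2}/2$, while $\E(j-Y)^+\le\sqrt\varepsilon$.

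\emph{Case $j<\mu$ and $d>1/2$.} Here $\E(j-X)^+\ge e^{-2}\PP(S\le j-1)$. The event says that at least $m=k-j+1\le k$ of the Bernoulli variables vanish. Since $\mu-1\ge(k-1)(1-\ell)\ge k-4$, we have $m\le d+4\le9d$. If $m\le0$, the event is certain. Otherwise, form $m$ disjoint groups of at least $k/(2m)$ variables each. Each group contains a zero with probability at least $1-e^{-k\ell/(2m)}\ge k\ell/(5m)$. Hence
\[
\PP(S\le j-1)\ge\Big(\frac{k\ell}{5m}\Big)^m\ge e^{-5m^2/(k\ell)}\ge e^{-405d^2/(k\ell)}.
\]
On the other hand, $\PP(Y\le\mu-t)\le e^{-t^2/(2\varepsilon)}$, so
\[
\E(j-Y)^+\le\frac\varepsilon d\,e^{-d^2/(2\varepsilon)}\le2\varepsilon\, e^{-C_0d^2/(6k\ell)}.
\]
This is the smaller quantity when $C_0$ is large.
\end{proof}

\section{Restoring fairness: Proof of Lemma~\ref{lem:repair}}

Let $\bd^\circ=\sum_{r\ne a}(\be_r-\be_a)$. Disparities live in the space of $K$-tuples of vectors whose coordinates sum to zero. The following lemma, proved below, says that predetermined schedules can correct a disparity in any direction.

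\begin{lemma}\label{lem:cone}
There are $\varepsilon_0>0$ and periodic sequences $\psi_1,\dots,\psi_J$ such that every point of this space within $\varepsilon_0$ of $N^\star\otimes\bd^\circ$ equals $\sum_jw_jg(\psi_j)$ for some $w_j\in[0,C]$.
\end{lemma}

Let $\kappa$ be a large constant, and set $A=\kappa\rho B\ge\kappa$ and $\bar\by=\by+\kappa\rho\,\bd^\circ$. The latter is a lottery if $c$ is small. Define the deterministic \emph{ledger}
\[
Q_i(t)=\sum_{t'<t}\E[n_i(t')(\bx(t')-\bar\by)].
\]
We construct the policy in epochs with deterministic endpoints, so that $|Q|\le\varepsilon_0A/2$ at the start of each epoch.

An epoch begins with $B$ periods of the given rule. These add $G_i-\kappa\rho\,\bd^\circ\sum_t\E n_i(t)$ to $Q_i$, where $|G|\le\rho B$. By \eqref{eq:block}, we then have
\[
|-Q/A-N^\star\otimes\bd^\circ|\le\varepsilon_0/2+1/\kappa+C(|\by-\bx^\star|+\rho)\le\varepsilon_0,
\]
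if $\kappa$ is large and $c$ is small. Write $-Q/A=\sum_jw_jg(\psi_j)$, and run each $\psi_j$ for $\lfloor Aw_j\rfloor$ periods. During these periods $\E n_i$ follows the noiseless recursion, which forgets its initial condition at rate $\qq$. So they add $A\sum_jw_jg(\psi_j)+O(1+A|\bar\by-\bx^\star|)$ to the ledger. The epoch ends with $|Q|\le C(1+A|\bar\by-\bx^\star|)$. This is at most $\varepsilon_0A/2$ if we first take $\kappa$ large and then $c$ small.

Epochs have bounded length, so $\sup_t|Q(t)|<\infty$. Since $\E n_i(t)\ge\lambda_i$, every ratio in Definition~\ref{def:fair} tends to $\bar\by$, uniformly in $t'$. The policy is therefore fair. Each epoch contains $O(\rho B)$ repair periods, and the expected profit in any period is bounded, so the value is at least $v-C\rho$.\qed

\subsection{Auxiliary lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
It suffices to show that $N^\star\otimes\bd^\circ$ is interior to the convex cone generated by all $g(\psi)$, since it is then interior to a finitely generated subcone. Suppose not. Using the coordinates $r\ne a$, there are vectors $\mu_r\in\mathbb R^K$, not all zero, such that
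\[
\sum_{r\ne a}\sum_i\mu_{ri}\,g_i(\psi)_r\ge0\quad\text{for all }\psi,\qquad\qquad\sum_{r\ne a}\sum_i\mu_{ri}N_i^\star\le0.
\]
The first inequality extends to stationary random sequences of lotteries, with expectations in place of time averages. Indeed, repeating a segment of length $T$ periodically changes its averages by $O(1/T)$.

Let $\chi(t)$ be i.i.d.\ and uniform on $\{\pm\delta\}$, where $0<\delta<\min\{x_a^\star,x_b^\star\}$. Let $\tilde n(t)\in\mathbb R^K$ be the stationary noiseless trajectory driven by $\bx^\star+\chi(t)\bff$. It is independent of $\chi(t)$, so $\E\tilde n_i=N_i^\star$. For a fixed $r\ne a$ and small $\varepsilon>0$, consider the lotteries
\[
\bx^\star+\chi(t)\bff+\varepsilon\,\mathbf 1\{\mu_r\cdot\tilde n(t)<0\}\,(\be_r-\be_a).
\]
Their trajectory is $\tilde n(t)+O(\varepsilon)$, and is still independent of $\chi(t)$. The first inequality gives $-\varepsilon\,\E(\mu_r\cdot\tilde n)^-+O(\varepsilon^2)\ge0$. So $\mu_r\cdot\tilde n\ge0$ almost surely, for every $r\neq a$. The second inequality now forces $\mu_r\cdot\tilde n=0$ almost surely.

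Condition this identity on $\chi(t-1),\dots,\chi(t-k-1)$, and write $q_i=q_i(\bx^\star)$. Changing the oldest of these values from $-\delta$ to $\delta$ changes the conditional mean of $\tilde n_i(t)$ by $2\delta\beta_iN_i^\star\prod_{l=1}^k(q_i+\beta_i\chi(t-l))$. It follows that
\[
\sum_i\mu_{ri}\beta_iN_i^\star\,(q_i+\delta\beta_i)^{k_1}(q_i-\delta\beta_i)^{k_2}=0\qquad\text{for all integers }k_1,k_2\ge0.
\]
By Assumption~\ref{asp}, the points $(q_i+\delta\beta_i,q_i-\delta\beta_i)$ are distinct and $\beta_i>0$. Polynomial interpolation gives $\mu_r=0$ for all $r$, a contradiction.
\end{proof}

\section{The tracking policy: Proofs}

For $N>0$, let $D_N(z)=R(N)+R'_+(N)z-R(N+z)$, where $R'_+$ is the right derivative. This function is convex, nonnegative and $L$-Lipschitz, and vanishes at $0$. With $z$ as in \eqref{eq:dev}, let $m(t)=\E[z(t+1)\mid\cF_t]$.

\subsection{Proof of Theorem~\ref{thm:main}: the value of the policy}

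The objective in \eqref{eq:gauss} is uniformly within $C\theta^{-1/2}$ of $\tPi$, so $\by_\theta\to\bx^\star$. Put $\by=\by_\theta$, and run the tracking rule for $B=\lceil\theta\rceil$ periods from a fixed time $t_0$.

\emph{Stability.} The forecast is non-decreasing in $u$. Since the rule brings it as close to the target as possible, $u(t)>0$ implies $m(t)\le0$, and $u(t)<0$ implies $m(t)\ge0$. (If nobody is present, take $u(t)=0$.) Consider the numbers $q_i(\by)z_i(t)+\beta_in_i(t)u(t)$, whose sum is $m(t)$. If $u(t)>0$, their negative parts sum to at most $\qq W(t)$. As $m(t)\le0$, so do their positive parts. The case $u(t)<0$ is symmetric, and $u(t)=0$ is immediate. Therefore
\[
|m(t)|\le W(t),\qquad W(t+1)\le\qq W(t)+|\xi(t+1)|.
\]
It follows that $\E W(t_0+k)^2\le C(1/\theta+\qq^{\,2k})$, and so $\sum_t\E W(t)^2\le C$ over the block.

If $W(t)$ is below a small constant, the choice $u=-\sum_iq_i(\by)z_i/\sum_i\beta_in_i$ is feasible and gives $m(t)=0$. Hence in all periods $|u|\le CW$ and $|m|\le CW^2$.

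\emph{Disparity.} By \eqref{eq:dev}, $\sum_t\E z(t)=\sum_t\E m(t)+O(1)=O(1)$. The disparities are $G_i=\big(\sum_t\E[n_iu]\big)\bff$, and
\[
\sum_t\E[n_iu]=\tN_i(\by)\sum_t\E u+\sum_t\E[z_iu]=\tN_i(\by)\sum_t\E u+O(1).
\]
Summing \eqref{eq:block} over $i$ gives $\sum_i\frac{\beta_i}{\ell_i(\by)}\sum_t\E[n_iu]=O(1)$. All coefficients are positive, so $\sum_t\E u=O(1)$. Thus $G_i=O(1)$, and the expected payout over the block is $BP(\by)+O(1)$.

\emph{Revenue.} Lemma~\ref{lem:couple} gives $\E|V(t_0+k)-\sigma^2(\by)|\le C(\theta^{-1/2}+(k+1)\qq^{\,k})$. By \eqref{eq:clt} and $V\ge\lambda$,
\[
\Big|\E R(n(t+1))-\E R\Big(\tN(\by)+\frac{\sigma(\by)}{\sqrt\theta}Z\Big)\Big|\le\frac L\theta+L\,\E|m(t)|+\frac C{\sqrt\theta}\,\E|V(t)-\sigma^2(\by)|.
\]
These errors sum to $O(1)$ over the block. The rule therefore earns $B\widehat\Pi_\theta-O(1)$, and Lemma~\ref{lem:repair} applies with $\rho=C/\theta$.

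\subsection{Proof of Theorem~\ref{thm:main}: the upper bound}

Take a good policy with common lottery $\by$, and let $\by'$ be given by Lemma~\ref{lem:edge}. Define $z_i$, $z$ and $m$ relative to $\by'$. Put
\[
N=\tN(\by)=\tN(\by'),\qquad\bar\omega=\omega(\by),\qquad\tau=\sigma(\by')/\sqrt\theta,\qquad d=\av{|m|},\qquad J=\av{D_N(z)}.
\]
By Lemma~\ref{lem:balance}, $\av m=\av z=0$ and $\av{n\omega(\bx)}=N\bar\omega$, and the policy has value $R(N)-J-P(\by)$. Let $F(x)=\E D_N(xZ)$ for $x\ge0$. This function is convex, non-decreasing and $L$-Lipschitz, with $F(0)=0$. We claim that
\begin{equation}\label{eq:claim}
J\ge F(\tau)-C/\theta-C\theta^{-1/2}\bar\omega.
\end{equation}
Given the claim, Lemma~\ref{lem:edge} bounds the value by
\[
\E R(N+\tau Z)-P(\by')+C/\theta+(C\theta^{-1/2}-c)\bar\omega\le\widehat\Pi_\theta+C/\theta
\]
for large $\theta$, as required. To prove the claim we combine two lower bounds on $J$.

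\emph{The noise.} The map $(m,x)\mapsto\E D_N(m+xZ)$ is jointly convex. So \eqref{eq:clt} and Jensen's inequality give $J\ge F(\bar\tau)-L/\theta$, where $\bar\tau=\av{\sqrt{V/\theta}}$. Since $\|z\|_1\le d+C\theta^{-1/2}$, Lemmas~\ref{lem:couple} and~\ref{lem:mono} give
\[
|\bar\tau-\tau|\le C\theta^{-1/2}(d+\bar\omega+\theta^{-1/2}).
\]
A subgradient of $F$ at $\tau$ is at most $L$, and also at most $F(2\tau)/\tau$. As $\tau\ge\sqrt{\lambda/\theta}$, we obtain
\begin{equation}\label{eq:first}
J\ge F(\tau)-Cd\,F(2\tau)-C\theta^{-1/2}\bar\omega-C/\theta.
\end{equation}

\emph{The forecast.} Let $\bar D(x)=D_N(x)+D_N(-x)$. Since $\av{m^+}=\av{m^-}=d/2$, Jensen's inequality gives
\[
J\ge\av{D_N(m)}=\av{D_N(m^+)}+\av{D_N(-m^-)}\ge\bar D(d/2).
\]
By convexity and the Lipschitz bound, for all $x\ge0$,
\[
d\,\bar D(x)\le2x\bar D(d/2)+2Ld\,(x-d/2)^+\le2xJ+Lx^2.
\]
Taking $x=2\tau|Z|$ and expectations gives $dF(2\tau)\le2\tau J+2L\tau^2$.

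If $J\ge F(\tau)$, then \eqref{eq:claim} is immediate. Otherwise $J\le L\tau$, so $dF(2\tau)\le C/\theta$, and \eqref{eq:claim} follows from \eqref{eq:first}.\qed

\subsection{Proof of Corollary~\ref{cor:kink}}

Parametrize $\mathcal E$ by $\tN(\by)=N^\star+k/\sqrt\theta$. Along $\mathcal E$, the function $\tPi$ falls linearly on both sides of $\bx^\star$. The objective in \eqref{eq:gauss} is within $C\theta^{-1/2}$ of $\tPi$, so its maximizers have bounded $k$. Uniformly for bounded $k$, and with $\sigma=\sigma(\bx^\star)$, the objective equals
\[
\tPi^\star+\theta^{-1/2}\Big(\E\min\{\alpha_-(k+\sigma Z),\alpha_+(k+\sigma Z)\}-\alpha k+o(1)\Big).
\]
The limiting expression in parentheses is concave in $k$. It is maximized at $k=-\sigma\Phi^{-1}\big(\frac{\alpha-\alpha_+}{\alpha_--\alpha_+}\big)$, where it equals $-A\sigma$. Theorem~\ref{thm:main} gives the first limit.

For large $\theta$, the best static lottery lies in $\mathcal E$, by \eqref{eq:static} and Lemma~\ref{lem:edge}. By \eqref{eq:clt}, its value is within $L/\theta$ of \eqref{eq:gauss} with $\sigma^2(\by)$ replaced by $\tN(\by)$. The same computation gives the second limit.\qed

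\section{Special cases: Proofs}

\subsection{Proof of Theorem~\ref{thm:smooth}}

Here $\alpha=R'(N^\star)$ and $D=D_{N^\star}$. We record three consequences of the hypotheses on $R$. First, for $N$ near $N^\star$ we have $D_N(z)\ge c\min\{z^2,|z|\}$. Second, $\sup_{z\ne0}|D_N(z)-D(z)|/z^2\to0$ as $N\to N^\star$. Third, for all $z,w$ and each $\eta>0$,
\begin{equation}\label{eq:taylor}
\begin{aligned}
|D(z+w)-D(z)|&\le C|w|(|z|+|w|),\\
\big|D(z+w)-D(z)-\gamma zw-\tfrac\gamma2w^2\big|&\le\eta(z^2+w^2)+C_\eta(z^2|w|+|w|^3).
\end{aligned}
\end{equation}
In each case, use Taylor's theorem for small arguments, and convexity and the Lipschitz property for the rest.

The best static lottery tends to $\bx^\star$. As $N\to N^\star$ and $\theta\to\infty$, we have $\theta\,\E D_N(\Pois(\theta N)/\theta-N)\to\gamma N^\star/2$. The limit for $v^s_\theta$ follows. Let $c(\varepsilon)$ denote the infimum in the definition of $c^\star$.

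\subsubsection{Bounds on $c^\star$}

The noise $\zeta(t+1)$ is orthogonal to the other terms in \eqref{eq:lin}, so $V(h)\ge\sigma^2(\bx^\star)$. The remaining terms of the objective are nonnegative, which gives the lower bound on $c^\star$. If $K=1$, the filter $u^h(t)=-q_1(\bx^\star)\zeta(t)/(\beta_1N^\star)$ gives $\hat z=\zeta$. Its disparity is matched by a multiple $\bd$ of $\bff$, for which $\bs\cdot\bd=0$. So equality holds.

For the strict upper bound, write $q_i=q_i(\bx^\star)>0$, and let $\hat z^\circ_i$ solve \eqref{eq:lin} with $h=0$. Under the static policy $\bx^\star$, the process $\sqrt\theta(n_i-N_i^\star)$ solves the same recursion. Since $n$ is observed and the $N_i$ are independent Poisson variables,
\[
\E[\hat z_i^\circ\hat z^\circ]=\theta\operatorname{Cov}(n_i,n)=\operatorname{Cov}(N_i,n)=N_i^\star.
\]
Take $u^h=-\eta\hat z^\circ$, truncated to a finite filter with error $O(\eta^2)$. Then
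\[
g(h)=-\eta\,N^\star\otimes\bff+O(\eta^2),\qquad V(h)=N^\star-2\eta\sum_{i,j}\sum_{k\ge0}\beta_iN_i^\star N_j^\star q_i^kq_j^{k+1}+O(\eta^2).
\]
By Lemma~\ref{lem:cone}, the constraint can be met exactly with $(\cD,g)\in\cK$ of size $O(\eta^2)$ and $\bd=-\eta\bff+A\bd^\circ$, where $0\le A=O(\eta^2)$. Hence $c^\star\le\gamma N^\star/2-c\eta+O(\eta^2)<\gamma N^\star/2$ for small $\eta>0$.

\subsubsection{Attaining $c^\star$}

Fix $\varepsilon>0$. Choose $h$, $(\cD,g)=\sum_jw_j(\cD(\psi_j),g(\psi_j))$ and $\bd$ that are feasible for $c(\varepsilon)$, with objective at most $c^\star+\varepsilon$. Consider the following rule for $B=\lceil\theta^2\rceil$ periods. First run each $\psi_j$ for $\lfloor w_j\theta\rfloor$ periods. Then use $\bx(t)=\bx^\star+u(t)\bff$, where $u(t)$ is $\sum_kh_k\cdot\xi(t-k)$ clipped so that $\bx(t)$ is a lottery. In the next paragraph, constants may depend on these choices.

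In the first phase, $n_i$ is within $O(\theta^{-1/2})$ of the periodic trajectory in $L^1$, apart from geometrically decaying transients. In the second phase, let $z_i=n_i-N_i^\star$. Then
\[
z_i(t+1)=q_i(\bx(t))z_i(t)+\beta_iN_i^\star u(t)+\xi_i(t+1).
\]
Apart from such transients, $u$ and $z_i$ are $O(\theta^{-1/2})$ in every $L^p$. Clipping changes $u$ by less than any power of $1/\theta$ in $L^p$, so $\E u=o(1/\theta)$. The recursion differs from \eqref{eq:lin}, driven by $\xi$, only through clipping and the term $\beta_iz_iu=O(1/\theta)$. Also $\theta\,\E[\xi\xi^\top]\to\Sigma_{\bx^\star}$, by Lemma~\ref{lem:couple}. Summing over both phases, we get
\[
\sum_t\E[n_i(\bx-\bx^\star)]=\theta\big(g_i(h)+g_i\big)+o(\theta),\qquad\sum_t\E D(n-N^\star)=\theta\Big(\frac\gamma2V(h)+\cD\Big)+o(\theta).
\]

Let $\by=\bx^\star+\bd/\theta$. For large $\theta$, the disparity hypothesis of Lemma~\ref{lem:repair} holds with $\rho=2\varepsilon/\theta$. Write $R(n)=R(N^\star)+\alpha(n-N^\star)-D(n-N^\star)$ and use \eqref{eq:block}. The average profit of the rule is
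\[
R(N^\star)+\alpha(\tN(\by)-N^\star)-P(\by)-\frac{\frac\gamma2V(h)+\cD+o(1)}\theta+O(\rho)\ \ge\ \tPi^\star-\frac{c^\star+C\varepsilon+o(1)}\theta,
\]
where $C$ depends only on the instance. Lemma~\ref{lem:repair} gives $\limsup\theta(\tPi^\star-v^\star_\theta)\le c^\star+C\varepsilon$. Letting $\varepsilon$ tend to zero slowly with $\theta$ gives policies with value at least $\tPi^\star-c^\star/\theta-o(1/\theta)$.

\subsubsection{No fair policy does better}

Take good policies along a sequence $\theta\to\infty$, with values $v$ such that $\theta(\tPi^\star-v)\to c_\infty:=\liminf\theta(\tPi^\star-v^\star_\theta)$. We split each policy into a linear response to the noise and a remainder, and show that the remainder acts like a predetermined schedule. We call a process \emph{negligible} if its norm $\|\cdot\|_2$ is $o(\theta^{-1/2})$.

\emph{Step 1: a priori bounds.} Let $\by$ be the common lottery, and let $\by'$ be given by Lemma~\ref{lem:edge}. Put $z_i=n_i-\tN_i(\by')$, $X=\bx-\by'$ and $\bd=\theta(\by-\by')\in\mathcal T$. We have
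\[
\tPi^\star-v=[\tPi^\star-\tPi(\by')]+[P(\by)-P(\by')]+\av{D_{\tN(\by)}(z)}.
\]
All three terms are nonnegative, so each is $O(1/\theta)$. Thus $\omega(\by)=O(1/\theta)$, and $\bd$ is bounded. Using the exponential tail of $n$, we get that $\|z\|_2$ and $\|n\omega(\bx)\|_2$ are $O(\theta^{-1/2})$. By Lemma~\ref{lem:mono}, so are $\|z_i\|_2$ and $\|X\|_2$. Lemma~\ref{lem:balance} gives $\av{n_iX}=\tN_i(\by)(\by-\by')$. Consequently $\av X=O(1/\theta)$, and
\begin{equation}\label{eq:apriori}
\theta\av{n_iX}=N_i^\star\bd+o(1),\qquad\theta(\tPi^\star-v)\ge\bs\cdot\bd+\theta\av{D(z)}-o(1).
\end{equation}
We will use the following case of H\"older's inequality, with exponents $4/3$ and $4$:
\begin{equation}\label{eq:holder}
Y\text{ bounded},\quad\av{|Y|}=O(1/\theta),\quad\|Y'\|_4=O(\theta^{-1/2})\quad\Longrightarrow\quad\av{|YY'|}=o(1/\theta).
\end{equation}

\emph{Step 2: the filter.} Pass to a subsequence along which $\theta\av{Y(t)Y'(t-k)}$ converges for all coordinates $Y,Y'$ of $(X,\xi)$ and all lags $k$. The limits are the inner products of a stationary sequence in a Hilbert space. In that space, $\xi$ is white noise with covariance $\Sigma_{\bx^\star}$, by Lemma~\ref{lem:couple}, and $X(t)$ is orthogonal to $\xi(t')$ for $t'>t$. For $r\ne a,b$, the coordinate $X_r=x_r$ is nonnegative with mean $O(1/\theta)$. By \eqref{eq:holder}, it is orthogonal to every $\xi(t')$.

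Fix $\varepsilon\in(0,1)$. Project $X_b(t)$ onto the closed span of the $\xi(t')$ with $t'\le t$, and approximate the projection within $\varepsilon$ by a filter $h$. From now on, $u^h$ and $\hat z_i$ denote the solution of \eqref{eq:lin} driven by $\xi$, and $U=u^h\bff$. In the limit space, $X-U$ is within $C\varepsilon$ of a vector orthogonal to every $\xi(t')$. Moreover, the norms of $u^h$ and $\hat z_i$ there are bounded independently of $\varepsilon$. So if $Y$ is a fixed, absolutely summable linear combination of present and past values of $X-U$, and $Y'$ is $u^h$ or $\hat z_i$, then
\begin{equation}\label{eq:cross}
\limsup\theta|\av{YY'}|\le C\varepsilon.
\end{equation}

\emph{Step 3: the remainder.} Let $\eta=C(\theta^{-1/4}+|\by'-\bx^\star|)$, which tends to zero. Define $\widetilde X=(1-\eta)(X-U)$ when $|u^h|\le\theta^{-1/4}$, and $\widetilde X=0$ otherwise. The second event has probability smaller than any power of $1/\theta$. For large $C$, the vector $\tilde\bx=\bx^\star+\widetilde X$ is a lottery. Indeed, on the first event it is a convex combination of $\bx$ and $\bx^\star+\frac{1-\eta}\eta(\bx^\star-\by'-U)\in\mathcal E$. Note that $X-\widetilde X-U$ is negligible. Also $\av{\widetilde X}=\av X+o(1/\theta)$, because $\av U=0$.

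Let $\tilde n_i=N_i^\star+\tilde z_i$ be the noiseless trajectory driven by $\tilde\bx$, with $\tilde z_i(1)=0$, and let $\tilde z=\sum_i\tilde z_i$. The three recursions are
\begin{align*}
z_i(t+1)&=q_i(\bx)z_i-\tN_i(\by')\ell_i(X)+\xi_i(t+1),\\
\tilde z_i(t+1)&=q_i(\tilde\bx)\tilde z_i-N_i^\star\ell_i(\widetilde X),\\
\hat z_i(t+1)&=q_i(\bx^\star)\hat z_i-N_i^\star\ell_i(U)+\xi_i(t+1).
\end{align*}
In particular, $\tilde z_i$ is bounded and $\|\tilde z_i\|_2=O(\theta^{-1/2})$. The difference $e_i=z_i-\tilde z_i-\hat z_i$ satisfies
\[
e_i(t+1)=q_i(\bx)e_i+(q_i(\bx)-q_i(\tilde\bx))\tilde z_i+(q_i(\bx)-q_i(\bx^\star))\hat z_i+\text{a negligible term}.
\]
The second term is negligible because $|\bx-\tilde\bx|\le C\eta$ on the first event. The third is negligible because $\|\bx-\bx^\star\|_4\to0$ and $\|\hat z_i\|_4=O(\theta^{-1/2})$. Since $q_i\le\qq$, the process $e_i$ is negligible.

\emph{Step 4: splitting the cost and the constraint.} Substitute $q_i(\tilde\bx)=q_i(\bx^\star)-\ell_i(\widetilde X)$ in the second recursion. This writes $\tilde z_i$ as a geometrically weighted sum of past values of $\widetilde X$, plus a bounded process whose mean absolute value is $O(1/\theta)$. By \eqref{eq:holder} and \eqref{eq:cross}, each of $\theta\av{\tilde z_iU}$, $\theta\av{\hat z_i\widetilde X}$ and $\theta\av{\tilde z\hat z}$ is $O(\varepsilon)+o(1)$. Expanding $\av{n_iX}=\tN_i(\by')\av X+\av{z_iX}$, we obtain
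\[
\theta\av{n_iX}=\theta\av{\tilde n_i\widetilde X}+g_i(h)+O(\varepsilon)+o(1).
\]
Similarly, \eqref{eq:taylor} and \eqref{eq:holder}, the latter with $Y=\tilde z^2$, give
\[
\theta\av{D(z)}=\theta\av{D(\tilde z)}+\frac\gamma2V(h)+O(\varepsilon)+o(1).
\]
Finally, the pair $\big(\av{D(\tilde z)},(\av{\tilde n_i\widetilde X})_i\big)$ lies in the closure of $\cK$. To see this, repeat each sample path of $\tilde\bx(1),\dots,\tilde\bx(T)$ periodically, which changes its averages by $O(1/T)$, and take expectations. As $\cK$ is a cone, $\theta$ times this pair also lies in its closure. Together with \eqref{eq:apriori}, this shows that $c(C\varepsilon)\le c_\infty+C\varepsilon$. Letting $\varepsilon\downarrow0$ gives $c^\star\le c_\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:pure}}

Take a good policy with common lottery $\by$, and let $\bar\omega=1-y_a$. Let $n^\circ$ be the headcount under the static policy $\be_a$, coupled as in Lemma~\ref{lem:couple}. Then $\av{|n-n^\circ|}\le C\av{n|\bx-\be_a|}\le C\bar\omega$. By concavity, $R(n)\le R(n^\circ)+R'_+(n^\circ)(n-n^\circ)$. So the value of the policy is at most
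\[
v_\theta(\be_a)-\big[(P-\alpha\tN)(\by)-(P-\alpha\tN)(\be_a)\big]+\av{(R'_+(n^\circ)-\alpha)(n-n^\circ)}.
\]
The reduced costs are positive and $\by$ is close to $\be_a$, so the bracket is at least $c_1\bar\omega$ for a constant $c_1>0$. Since $R$ is differentiable at $N^\star$, the function $R'_+$ is continuous there. Hence, for a small constant $\delta$, the event $|n^\circ-N^\star|\le\delta$ contributes at most $c_1\bar\omega$ to the last term. Its complement has long-run probability at most $2e^{-c\theta}$, and by the Cauchy--Schwarz inequality it contributes at most $Ce^{-c\theta/2}$.\qed

\subsection{Proof of Proposition~\ref{prop:memory}}

Let $k=m-1$, $\lambda=1$, $\Xi=\{0,1\}$ and $\ell(r_1,\dots,r_m)=1-(1-\varepsilon)r_2$. In terms of $M=\tN-k$, the recursion \eqref{eq:mem} becomes
\[
M(t+1)=1+(1-\varepsilon)M(t)\,\E r(t-1).
\]
Let $f(M)=(M+k)(1-1/M)=M+k-1-k/M$. Define $R(N)=(k+1)N$ for $N\le k+1$, and $R(N)=(k+1)^2+f(N-k)$ for $N\ge k+1$. This function is concave, increasing, Lipschitz and differentiable.

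A static policy that pays $1$ with probability $p$ has $M(t)\to M=1/(1-(1-\varepsilon)p)$, so $p\ge1-1/M$. Its payout is at least $f(M)$, and its profit is at most $(k+1)^2$.

Now pay $1$ for $T$ periods and $0$ for two periods, and repeat. At $\varepsilon=0$, the values of $M$ over a cycle are $1,1,2,\dots,T+1$, and rewards are paid in all but the last two periods. The profit over a cycle exceeds $(T+2)(k+1)^2$ by
\[
\sum_{t=1}^{T+2}f(M(t))-\sum_{t=1}^T(M(t)+k)=T+k-1-k\sum_{j=1}^{T+1}\frac1j.
\]
This is positive for large $T$. For $m=2$ and $T=2$, it equals $1/6$. The profit of the cycle is continuous in $\varepsilon$, so the strict inequality persists for small $\varepsilon>0$, where all departure probabilities are positive.\qed

\end{document}
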